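# A short proof of Kostov's theorems on the Deligne–Simpson problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostov solved the additive and multiplicative Deligne–Simpson problems when one class has distinct eigenvalues, the index of rigidity is non-positive and the eigenvalues are 2-generic. We give a short proof that uses no earlier result on the problem. It rests on one dimension count, whose numerical part is completing a square. The count gives both the existence of solutions and the density of the irreducible ones. It also allows the distinguished class to be any regular class, and replaces 2-genericity by a necessary and sufficient condition.

## 1. Introduction

Let $C_0,\dots,C_p$ be conjugacy classes in $\mathfrak{gl}_n(\mathbb C)$ (the *additive case*) or in $GL_n(\mathbb C)$ (the *multiplicative case*). A *solution* is a tuple of matrices $A_j\in C_j$ with
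$$A_0+A_1+\dots+A_p=0,\qquad\text{respectively}\qquad A_0A_1\cdots A_p=I.$$
We always assume that $\sum_j\operatorname{tr}C_j=0$, respectively $\prod_j\det C_j=1$. The Deligne–Simpson problem asks when there is an *irreducible* solution, that is, one with no common invariant subspace other than $0$ and $\mathbb C^n$. Put
$$r_j=\min_{\mu\in\mathbb C}\operatorname{rank}(C_j-\mu),\qquad \kappa=2n^2-\sum_{j=0}^p\dim C_j .$$
The number $\kappa$ is the *index of rigidity*. A class is *regular* if it has one Jordan block for each eigenvalue. A *1-relation* is a choice of eigenvalues $\mu_j$ of $C_j$, for $0\le j\le p$, with sum $0$, respectively product $1$. The eigenvalues are *2-generic* if there is no 1-relation.

**Theorem.** *Suppose that $C_0$ is regular and $\kappa\le0$. In both the additive and the multiplicative case, an irreducible solution exists if and only if*

* **(a)** $r_1+\dots+r_p\ge n$, *and*
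* **(b)** $\sum_{j=1}^p\operatorname{rank}(C_j-\mu_j)\ge n+1$ *for every 1-relation $(\mu_0,\dots,\mu_p)$.*

*When these conditions hold, every solution is a limit of irreducible solutions.*

The Jordan forms of $C_1,\dots,C_p$ are arbitrary. The Theorem contains both main results of [K].

**Corollary** (Kostov [K, Theorems 21 and 22]). *Suppose that $C_0$ has distinct eigenvalues.*

1. *If $\kappa\le0$ and the eigenvalues are 2-generic, then an irreducible solution exists if and only if Simpson's conditions hold:*
$$(\alpha)\quad \sum_{j=0}^p\dim C_j\ge2n^2-2,\qquad\qquad(\beta)\quad\sum_{j\ne i}r_j\ge n\ \text{ for every } i.$$
2. *If $r_1+\dots+r_p\ge n+1$, then an irreducible solution exists, whatever the eigenvalues.*

### Previous results

Simpson [Si] proved that $(\alpha)$ and $(\beta)$ are necessary and sufficient in the multiplicative case when $C_0$ has distinct eigenvalues and the eigenvalues are fully generic.

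Kostov's proof of the Corollary starts from his earlier existence theorem for solutions with trivial centralizer, quoted as [K, Theorem 18]. For part 1, he classifies the pairs of diagonal blocks with $\dim\operatorname{Ext}^1\le1$, finds five exceptional cases, and then treats non-diagonalizable classes separately. Part 2 has a different proof, which uses the solution of the nilpotent problem and a theorem of Bolibruch.

For arbitrary classes there is now a criterion in terms of Kac–Moody roots. Crawley-Boevey [CB2] proved it in the additive case, building on [CB1]. In the multiplicative case, Crawley-Boevey and Shaw [CBS] proved sufficiency, using multiplicative preprojective algebras and an existence theorem from [CB3] obtained through parabolic bundles. Necessity is due to Crawley-Boevey and Hubery [CBH] and to Shu [Sh]. Hennecart [H] has given a short proof of necessity which takes [CBS] as an input. A proof of the Corollary along these lines needs the sufficiency theorems, followed by a verification of their inequalities for decompositions into roots.

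Soibelman [So] obtains existence and dimension results from stacks of parabolic bundles. They concern semisimple classes and, in our setting, the range $r_1+\dots+r_p\ge n+2$.

### What is new

The contribution is the proof; the statement could in principle be extracted from the general criteria above.

We discard $A_0$ and prescribe only the characteristic polynomial of the sum or product of the other matrices. For a block triangular tuple this puts no condition on the off-diagonal blocks, so reducible tuples can be counted directly. Identity (2) below replaces the case analysis. The same count, applied to nilpotent matrices, proves existence. No Ext groups, root systems, middle convolution or solutions with trivial centralizer are needed.

Besides linear algebra and the implicit function theorem, we use only these textbook facts.

* **(F1)** The theorem on the dimension of fibres, and Krull's theorem: in an irreducible variety of dimension $N$, each component of the zero set of $q$ regular functions has dimension at least $N-q$.
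* **(F2)** The $m\times m$ matrices with a given characteristic polynomial form the closure of the regular class with that polynomial. This set has dimension $m^2-m$.
* **(F3)** Suppose that a linear system $u'=R(z)u$ has a simple pole with residue $R_*$, and that no two eigenvalues of $R_*$ differ by a non-zero integer. Then the local monodromy is conjugate to $\exp(2\pi iR_*)$ [CL, Chapter 4].

Several ideas are borrowed. Bounding the dimension of the reducible locus is also the strategy of [K], [CB1] and [CBS]. Describing classes by flags is standard; see [CB3] and [So]. Lemma 1 is in the spirit of Kac's estimate for the fundamental region [Ka]. Lemma 2 is the well-known fact behind Kostov's "basic technical tool". The homogenization in Lemma 4 is like Friedland's treatment of inverse eigenvalue problems [F], and passing from sums to products by monodromy is used in [K] and [CB3]. The necessity of (a) and (b) is a case of Scott's inequality [Sc], which we reprove.

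## 2. A numerical lemma

Consider real arrays $y=(y_{ja})$, with $1\le j\le p$ and $1\le a\le s_j$, whose $p$ rows all have the same sum $|y|$, called the *size*. Put
$$y\cdot z=\sum_{j,a}y_{ja}z_{ja},\qquad B(y,z)=(p-1)|y||z|-y\cdot z .$$
A *type* is a non-zero array of this kind with non-negative integer entries. A *unit* is a type of size $1$. Every type is a sum of units. If the unit $e$ has its ones in the positions $(j,a_j)$, and $x$ is a type of size $n$, then
$$B(e,e)=-1,\qquad B(x,e)=\sum_{j=1}^p(n-x_{ja_j})-n. \tag{1}$$

Put $\rho(x)=\sum_j(n-\max_a x_{ja})$. We call $x$ *admissible* if
$$B(x,x)\ge n\qquad\text{and}\qquad\rho(x)\ge n .$$
In that case (1) shows that $B(x,y)\ge0$ for every type $y$.

**Lemma 1.** *Let $x$ be admissible, and let $x=y_1+\dots+y_k$, where each $y_i$ is either a unit or a type with $B(y_i,y_i)\ge0$. Put $E=\sum_{i<h}B(y_i,y_h)$.*

1. *If $k\ge2$, and $B(x,y_i)>0$ whenever $y_i$ is a unit, then $E\ge k$.*
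2. *In all cases, $E\ge k-1$.*

*Proof.* Write $n=|x|$ and $\delta(y)=B(y,x-y)$, so that $2E=\sum_i\delta(y_i)$.

*Part 1.* Let $y$ be a type of size $m\le n/2$. Put $t=m/n$ and $w=y-tx$. Since $|w|=0$, we have $B(w,w)=-w\cdot w$. Expanding the left side gives
$$\delta(y)=(1-2t)B(x,y)+t^2B(x,x)+w\cdot w. \tag{2}$$
Thus $\delta(y)>0$. One of the types $y_i$ and $x-y_i$ has size at most $n/2$, and $\delta(y_i)=\delta(x-y_i)$. Hence $\delta(y_i)\ge1$ for all $i$.

We claim that $\delta(y)\ge2$ if $y=y_i$ has size $m\le n/2$. For a unit, $\delta(y)=B(x,y)+1\ge2$. For $m\ge2$, substitute $B(x,y)=\delta(y)+B(y,y)$ in (2):
$$2t\,\delta(y)=(1-2t)B(y,y)+t^2B(x,x)+w\cdot w\ \ge\ t^2n=tm .$$
So $\delta(y)\ge m/2$. If $\delta(y)=1$, then $m=2$, $w=0$ and $B(x,x)=n$, whence $B(y,y)=t^2n=4/n\in(0,1]$. But $B(y,y)$ is even for a type of size $2$, because each row contributes $2$ or $4$ to $y\cdot y$. This proves the claim.

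At most one $y_i$ has size greater than $n/2$. Therefore $2E\ge2k-1$, and $E\ge k$ since $E$ is an integer.

*Part 2.* We use induction on $k$, the case $k=1$ being trivial. By part 1 we may assume that $y_k=e$ is a unit with $B(x,e)=0$. Then $\delta(e)=1$, so omitting $e$ lowers both $E$ and $k$ by one. It remains to check that $x-e$ is admissible.

First, $B(x-e,x-e)=B(x,x)-1\ge n-1$.

Next, (1) shows that $\rho(x)=n$ and that $e$ selects a largest entry in each row of $x$. Subtracting $e$ leaves the contribution of a row to $\rho$ unchanged, unless the largest entry of that row is repeated. In that event the contribution is at least $n/2$, and it drops by one. If this happened in two rows, then $\rho(x)=n$ would force their non-zero entries to be $(n/2,n/2)$, and every other row to have the single non-zero entry $n$. This gives $B(x,x)=0$, a contradiction. Hence $\rho(x-e)\ge n-1$. ∎

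## 3. The dimension count

For $m\times m$ matrices $A_1,\dots,A_p$, write
$$S=S(A_1,\dots,A_p)=A_1+\dots+A_p,\qquad\text{respectively}\qquad S=A_1\cdots A_p .$$
In the multiplicative case all matrices are invertible. Let $H(A)$ be the set of matrices with the same trace, respectively determinant, as $A$. It is smooth of dimension $m^2-1$.

**Lemma 2.** *If $(A_1,\dots,A_p)$ is irreducible, then the map*
$$GL_m(\mathbb C)^p\to H(S),\qquad(g_j)\mapsto S(g_1A_1g_1^{-1},\dots,g_pA_pg_p^{-1}),$$
*is a submersion at $(I,\dots,I)$.*

*Proof.* In the additive case the differential is $(Z_j)\mapsto\sum_j[Z_j,A_j]$. In the multiplicative case put $P_j=A_1\cdots A_j$ and $P_0=I$. The differential, multiplied on the right by $S^{-1}$, is
$$(Z_j)\mapsto\sum_j\big(P_{j-1}Z_jP_{j-1}^{-1}-P_jZ_jP_j^{-1}\big).$$
In either case, a matrix is orthogonal to the image under the trace form exactly when it commutes with every $A_j$. By Schur's lemma such a matrix is scalar. So the rank is $m^2-1$. ∎

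Fix arbitrary scalars $\xi_{ja}$, non-zero in the multiplicative case. Let $y$ be a type of size $m$, and let $V$ be a vector space of dimension $m$. Define $Y(y)$ to be the variety of tuples $(A_j,F_j)_{1\le j\le p}$, where $A_j\in\operatorname{End}V$ and $F_j$ is a flag $0=F_{j0}\subseteq\dots\subseteq F_{js_j}=V$ such that
$$\dim F_{ja}/F_{j,a-1}=y_{ja},\qquad (A_j-\xi_{ja})F_{ja}\subseteq F_{j,a-1}.$$
This is an affine bundle over a product of flag varieties. The base and the fibre both have dimension $\frac12(pm^2-y\cdot y)$. Thus $Y(y)$ is smooth and connected, of dimension $m^2+B(y,y)$. We call a point *irreducible* if its tuple of matrices is irreducible.

For a monic polynomial $f$ of degree $m$, let $X(y,f)\subseteq Y(y)$ be the set where $S$ has characteristic polynomial $f$. The trace, respectively determinant, of $S$ is constant on $Y(y)$. We call $f$ *compatible* if this constant is the sum, respectively product, of its roots. In that case $X(y,f)$ is cut out by $m-1$ equations. By (F1), each of its components then has dimension at least
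$$D(y):=B(y,y)+m^2-m+1. \tag{3}$$

If $W\subseteq V$ is invariant under all the $A_j$, then a point of $Y(y)$ induces points on $W$ and on $V/W$, by intersecting and projecting the flags. Their types add up to $y$. In the same way, each factor of a composition series has a type, and these types add up to $y$.

**Lemma 3.** *Let $x=y_1+\dots+y_k$ be a sum of types, and put $E=\sum_{i<h}B(y_i,y_h)$. Let $Z\subseteq X(x,f)$ be the set of points that have a composition series with factors of types $y_1,\dots,y_k$. If $Z$ is non-empty, then each $y_i$ is a unit or satisfies $B(y_i,y_i)\ge0$, and*
$$\dim Z\le D(x)+(k-1)-E .$$

*Proof.* *Irreducible points.* Let $y$ have size $m$. The group $GL(V)^p$ acts on $Y(y)$, with the $j$th factor acting on $(A_j,F_j)$. So by Lemma 2, $S$ is a submersion from the open set of irreducible points to a variety of dimension $m^2-1$. Its non-empty fibres have dimension $B(y,y)+1$. By (F2), for any monic $g$ of degree $m$, the irreducible points of $X(y,g)$ form a set of dimension at most $D(y)$.

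If this set is non-empty, it contains an orbit of dimension $m^2-1$ under simultaneous conjugation. Hence $B(y,y)\ge m-2$, which gives the first assertion.

*Extensions.* Fix $W\subset V$, a point of type $y$ on $W$, and a point of type $z$ on $V/W$. We count the points on $V$ that preserve $W$ and induce these two points. Treat one $j$ at a time and drop that index. Choose a basis of $V/W$ adapted to its flag, with $z_b$ vectors at level $b$.

The flag $F$ is determined by lifting each basis vector of level $b$ to a vector of $F_b$. The lift matters only modulo the given space $F_b\cap W$, so it depends on $\sum_{a>b}y_a$ parameters.

Once $F$ is fixed, two choices of $A$ differ by a map $V/W\to W$ that sends each basis vector of level $b$ into $F_{b-1}\cap W$. This gives $\sum_{a<b}y_a$ further parameters for each such vector.

The total is $\sum_{a\ne b}y_az_b$. Summing over $j$, the extensions form a set of dimension at most
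$$p|y||z|-y\cdot z=B(y,z)+|y||z|.$$

*Composition series.* Put $n=|x|$ and $m_i=|y_i|$. To specify a point of $Z$ together with a composition series, choose in turn:

* the subspaces $0=W_0\subset\dots\subset W_k=V$, with $\sum_{i<h}m_im_h$ parameters;
* the characteristic polynomials of $S$ on the factors, in finitely many ways, since their product is $f$;
* the irreducible points on the factors, with at most $\sum_iD(y_i)$ parameters;
* the successive extensions, with at most $\sum_{i<h}\big(B(y_i,y_h)+m_im_h\big)$ parameters.

Since $\sum_iB(y_i,y_i)=B(x,x)-2E$, these numbers add up to
$$B(x,x)-E+n^2-n+k=D(x)+(k-1)-E. \qquad ∎$$

## 4. Existence

**Lemma 4.** *If $x$ is admissible and $f$ is compatible, then $X(x,f)$ is non-empty.*

*Proof.* Let $n=|x|$.

*Additive case.* Write $f(z)=\prod_l(z-\lambda_l)$. Let $\mathcal Y$ be the variety of tuples $(t,(A_j,F_j)_j)$ with $t\in\mathbb C$, defined like $Y(x)$ but with $t\xi_{ja}$ in place of $\xi_{ja}$. It is a vector bundle over a product of flag varieties, and $\dim\mathcal Y=\dim Y(x)+1$. Define $\mathcal X\subseteq\mathcal Y$ by
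$$\det(z-S)=\prod_l(z-t\lambda_l)\qquad\text{as polynomials in }z.$$
The traces agree automatically, so this amounts to $n-1$ equations. They hold when $t=0$ and all $A_j=0$. Thus $\mathcal X$ is non-empty, and $\dim\mathcal X\ge D(x)+1$ by (F1).

The part of $\mathcal X$ where $t=0$ is $X(x,z^n)$, formed with all the scalars equal to zero. It is a finite union of sets $Z$ as in Lemma 3. By Lemma 3 and Lemma 1(2), it has dimension at most $D(x)$. So $\mathcal X$ has a point with $t\ne0$. Dividing its matrices by $t$ gives a point of $X(x,f)$.

*Multiplicative case.* Write $\xi_{ja}=e^{2\pi i\eta_{ja}}$ with $0\le\operatorname{Re}\eta_{ja}<1$, and write $f(z)=\prod_l(z-e^{2\pi i\lambda_l})$. By compatibility, $\sum_l\lambda_l-\sum_{j,a}x_{ja}\eta_{ja}$ is an integer. Change $\lambda_1$ by an integer to make it zero. The additive case now gives a point $(R_j,F_j)_j$ of type $x$, for the scalars $\eta_{ja}$, such that $R=\sum_jR_j$ has eigenvalues $\lambda_1,\dots,\lambda_n$.

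Consider the system
$$\frac{du}{dz}=\sum_{j=1}^p\frac{R_j}{z-j}\,u .$$
Let $A_j$ be its monodromy around $z=j$, with the loops chosen so that $A_1\cdots A_p$ is the monodromy around a large counterclockwise circle.

On the circle $z=re^{i\theta}$, the system tends uniformly to $du/d\theta=iRu$ as $r\to\infty$. The characteristic polynomial of the monodromy around this circle does not depend on $r>p$. It therefore equals that of $\exp(2\pi iR)$, which is $f$.

By (F3), $A_j=g_j\exp(2\pi iR_j)g_j^{-1}$ for some $g_j$. So $A_j$ preserves the flag $g_jF_j$ and acts on its successive quotients by the scalars $\xi_{ja}$. Hence $(A_j,g_jF_j)_j\in X(x,f)$. ∎

## 5. Proof of the Theorem

### From classes to types

For $1\le j\le p$, let $\xi_{j1},\dots,\xi_{js_j}$ be the roots of the minimal polynomial of $C_j$, with multiplicity. For $A_j\in C_j$, put
$$F_{ja}=\ker\prod_{b\le a}(A_j-\xi_{jb}),\qquad x_{ja}=\dim F_{ja}/F_{j,a-1}.$$
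Then $x$ is a type of size $n$, and $(A_j,F_j)_j\in Y(x)$.

If $\xi_{ja}$ is the $l$th occurrence of $\mu$ in its row, then $x_{ja}$ is the number of Jordan blocks of $C_j$ with eigenvalue $\mu$ and size at least $l$. Together with the usual formula for the dimension of a centralizer, this gives
$$n-x_{ja}\ge\operatorname{rank}(C_j-\xi_{ja}),\qquad r_j=n-\max_ax_{ja},\qquad\dim C_j=n^2-\sum_ax_{ja}^2. \tag{4}$$
Since $\dim C_0=n^2-n$, it follows that
$$\rho(x)=r_1+\dots+r_p,\qquad B(x,x)=n-\kappa. \tag{5}$$

By (4), the irreducible variety $Y(x)$ has the same dimension as $C_1\times\dots\times C_p$. Its image under forgetting the flags contains this product, so the image and the product have the same closure. Thus
$$A_j\in\overline{C_j}\quad\text{at every point of }Y(x). \tag{6}$$
Here the Zariski and Euclidean closures agree, since conjugacy classes are constructible.

### Sufficiency

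Assume (a) and (b). By (5), $x$ is admissible. Let $K$ be the regular class $-C_0$, respectively $C_0^{-1}$, and let $f$ be its characteristic polynomial. It is compatible by our assumption on traces or determinants. By Lemma 4, $X(x,f)$ is non-empty. By (3), all its components have dimension at least $D(x)$.

Suppose that a point of $X(x,f)$ has a composition factor whose type is a unit $e$, with ones in the positions $(j,a_j)$. On that factor $A_j$ acts by $\mu_j=\xi_{ja_j}$, and $S$ acts by a root of $f$. So $\mu_1,\dots,\mu_p$ extend to a 1-relation. By (1), (4) and (b),
$$B(x,e)\ge\sum_{j=1}^p\operatorname{rank}(C_j-\mu_j)-n>0 .$$
Lemma 3 and Lemma 1(1) now show that the reducible points of $X(x,f)$ form a set of dimension at most $D(x)-1$. Hence irreducible points exist and are dense in $X(x,f)$.

It remains to move such a point into the classes themselves. Let $A_1,\dots,A_p$ be its matrices. By (6) and (F2), we can choose $A_j'\in C_j$ arbitrarily close to $A_j$, and $S'\in K$ arbitrarily close to $S$. Regard $A_j'\in H(A_j)$ and $S'\in H(S)$ as parameters in the equation
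$$S(g_1A_1'g_1^{-1},\dots,g_pA_p'g_p^{-1})=S'.$$
By Lemma 2 and the implicit function theorem, it can be solved with all $g_j$ close to $I$. Irreducibility is an open condition. So the matrices $g_jA_j'g_j^{-1}$, together with $A_0=-S'$, respectively $A_0=(S')^{-1}$, form an irreducible solution.

Every solution gives a point of $X(x,f)$. The argument therefore also shows that every solution is a limit of irreducible solutions.

### Necessity

Since $\kappa\le0$, we have $n\ge2$. Take an irreducible solution. A subspace invariant under $A_1,\dots,A_p$ is also invariant under $A_0$, so $(A_1,\dots,A_p)$ is irreducible.

For any scalars $\mu_1,\dots,\mu_p$, put $U_j=\operatorname{im}(A_j-\mu_j)$. The subspace $\sum_jU_j$ is invariant. It is non-zero, since the $A_j$ are not all scalar. So it equals $\mathbb C^n$, and (a) follows.

If (b) fails for a 1-relation $(\mu_0,\dots,\mu_p)$, then the sum $\sum_jU_j=\mathbb C^n$ is direct. Choose $v\ne0$ with $A_0v=\mu_0v$.

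In the additive case, $\sum_{j=1}^p(A_j-\mu_j)v=0$, so every term vanishes.

In the multiplicative case, divide each $A_j$ by $\mu_j$, so that all $\mu_j=1$. Then
$$0=(A_1\cdots A_p-I)v=\sum_{j=1}^p(A_j-I)A_{j+1}\cdots A_p\,v .$$
Again every term vanishes, and descending induction on $j$ gives $A_jv=v$.

In both cases $v$ is a common eigenvector, which contradicts irreducibility. This proves the Theorem. ∎

### Proof of the Corollary

A class with distinct eigenvalues is regular.

*Part 1.* Condition $(\alpha)$ follows from $\kappa\le0$, condition (b) is vacuous, and $(\beta)$ includes (a). So $(\beta)$ is sufficient. The proof that (a) is necessary works with any index in place of $0$, so $(\beta)$ is also necessary.

*Part 2.* Conditions (a) and (b) are immediate. By (4), $\dim C_j\ge n^2-n\max_ax_{ja}=nr_j$ for $j\ge1$. Hence
$$\kappa\le2n^2-(n^2-n)-n(n+1)=0,$$
and the Theorem applies. ∎

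The hypothesis $\kappa\le0$ cannot be weakened to $(\alpha)$, even for 2-generic eigenvalues; see [K, Example 30].
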